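\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pr}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title[Scattering states of generic Kerr media]{Infinitely many scattering states for generic focusing Kerr media}
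\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This work concerns time-harmonic scattering by a compactly supported focusing Kerr medium in two and three dimensions. Chen, Ev\'equoz, and Weth left open whether this problem is solvable for large incident waves, and whether its solutions obey the a priori bounds needed for a topological existence proof. We answer both questions for a residual set of media, either among smooth coefficients or among homogeneous inclusions. For such a medium, every nonzero incident wave, of any amplitude, has an unbounded set of solutions. Existence therefore holds for all incident waves, while uniqueness and a priori bounds fail for each nonzero one. Moreover, the far-field patterns generated by a single plane or Herglotz wave are dense in the set allowed by the optical theorem. The solutions come from a dimer of subwavelength resonators whose nonlinear resonant states lock their phases to the incident wave. For rotationally invariant media, including the homogeneous disk and ball, we also show that arbitrarily weak incident waves admit arbitrarily large solutions.
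\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Kerr medium, the refractive index depends on the intensity of the light passing through it. One incident wave may then be compatible with several stationary fields. This effect, known as optical bistability, is the basis of all-optical switches and memories \cite{Boyd}. It is especially pronounced near modes that radiate very little, since a weak wave can sustain a strong field in such a mode \cite{BS,YL}.

The mathematical theory is much less complete. The radiation condition removes the variational structure of the equation, and contraction arguments only give a small solution for a small incident wave. Chen, Ev\'equoz, and Weth \cite{CEW} obtained an unbounded continuum of solutions by global bifurcation. They pointed out that solvability for a prescribed large incident wave requires additional a priori bounds, which they proved for defocusing media of small diameter. In the focusing case, both the bounds and the solvability were left open. In this work, we show that for a generic focusing medium the problem is solvable for every incident wave, and that its solution set is never bounded unless the incident wave is zero.

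\subsection{Main results and layout}
For $d=2,3$ and a fixed wave number $k>0$, we consider
\begin{equation}\label{eq:model}
-\Delta u-k^2u=Q(x)|u|^2u\quad\text{in }\R^d,\qquad u-\vp\ \text{outgoing}.
\end{equation}
Here, the incident wave $\vp$ solves the free Helmholtz equation, and $Q\ge0$ vanishes outside a given bounded open set $\Omega$. Our main result is Theorem~\ref{thm:main}. It provides a residual set of coefficients, either smooth or of the form $Q=\chi_D$, for which \eqref{eq:model} has infinitely many solutions for \emph{all} $\vp\ne0$ simultaneously. It also identifies the closure of the set of their far-field patterns: the only constraint is conservation of energy. In Proposition~\ref{prop:rot}, we complement this generic statement by ruling out bounds in terms of $\norm{\vp}_{L^\infty}$ for explicit media, such as the homogeneous ball.

The method builds on the treatment of nonlinear dielectric resonances by Ammari and Li \cite{AL}. They rescale a high-contrast resonator so that the Lippmann--Schwinger equation becomes a perturbation of a static problem for the Newtonian potential. They then handle the $S^1$ equivariance by a Lyapunov--Schmidt reduction at a simple eigenvalue. We use the same two steps at a fixed real frequency and at very large amplitude. The high contrast is now created by the field itself: on a particle of size $\delta$, the coefficient $Q$ is tiny, but $Q|u|^2$ has size $\delta^{-2}$. The reduced equation determines the phase of the resonant state instead of its frequency.

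After the preliminaries of Section~\ref{sec:prelim}, we construct in Section~\ref{sec:reso} nondegenerate static states whose moments vanish to high order. A small change of the profile makes such a state radiate any prescribed real multipole field. In Section~\ref{sec:dimer}, we place two such resonators next to a given medium. Together they nearly cancel the incident wave on that medium and emit a prescribed far field. Their two phases solve a planar system, whose solvability comes from the optical theorem. The range of incident waves that this construction tolerates depends on the given medium only through a bound for $Q$. This uniformity allows Baire's theorem to treat all incident waves at once.

\subsection{Related works}
Small solutions for small incident waves were constructed in \cite{Jalade,Gut,GHSZ}. They are also the solutions studied in the numerical analysis of \cite{WZ} and in the inverse problems of \cite{GKM,ELLPT}. Our theorem shows that uniqueness in this regime holds, in general, only within the class of small solutions. Besides the defocusing result already mentioned, \cite{CEW} proves existence for large incident waves when the nonlinearity is linearly bounded.

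Three coexisting solutions were computed in \cite{JLWZ}, and bistability was proved for an exactly solvable model in \cite{SV}. Closest to our method is the recent work of Ammari, Gorea, and Li \cite{AGL}. It extends the reduction of \cite{AL} to a driven resonator and derives a cubic amplitude equation that predicts a multivalued response. That analysis is local near one linear resonance, and it assumes small fields or a weak nonlinearity. See \cite{AG} for related reductions in metascreens.

Several other ideas are borrowed. The use of multipoles to cancel a known wave in a region comes from the active exterior cloaking of Guevara Vasquez, Milton, and Onofrei \cite{GMO}. Our sources differ in that they are lossless and are sustained by the incident wave. Ramm \cite{Ramm} approximated prescribed radiation patterns by choosing a linear potential for each pattern, whereas here one medium produces all of them. The phase equations are of the type introduced by Adler \cite{Adler} for locked oscillators. Generic infinite multiplicity for forced Dirichlet problems, which are variational, goes back to Bahri \cite{Bahri}. Proposition~\ref{prop:rot} uses the dual variational method of Ev\'equoz and Weth \cite{EW}.

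\subsection*{Notation}
We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\Sp$ for the unit sphere of $\R^d$. The pairing $\pr{f,\psi}=\int f\psi$ is \emph{bilinear}, and extends to distributions. We fix $R$ with $\overline\Omega\subset B_R$ and set $B:=B_{R+2}$. Functions on a subset of $\R^d$ are extended by zero when they are used as sources. A set is \emph{residual} if it contains a countable intersection of open dense sets.

\section{Problem formulation and preliminaries}\label{sec:prelim}

\subsection{Nonlinear wave scattering}
Let $\Omega\subset\R^d$ be nonempty, bounded, and open. We denote by $\mc I$ the space of solutions of $\Delta\vp+k^2\vp=0$ on $\R^d$, with the norm $\norm{\vp}:=\sup_B|\vp|$. The outgoing Green's function is $G(x)=\frac i4H^{(1)}_0(k|x|)$ for $d=2$ and $G(x)=e^{ik|x|}/(4\pi|x|)$ for $d=3$. We split it into real and imaginary parts:
\begin{equation}\label{eq:split}
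G=\Psi+iJ,\qquad J(x)=\kappa\int_\Sp e^{ik\omega\cdot x}\ud\omega,
\end{equation}
where $\kappa=1/(8\pi)$ for $d=2$ and $\kappa=k/(16\pi^2)$ for $d=3$. For a compactly supported source $f$, the far-field pattern of $G*f$ is, up to a fixed constant \cite{CK},
\[
\hat f(\omega):=\pr{f,e^{-ik\omega\cdot x}},\qquad\omega\in\Sp.
\]

\begin{definition}
Let $Q\in L^\infty(\Omega)$ be real and $\vp\in\mc I$. A \emph{solution} of \eqref{eq:model} is a function $u\in C(\R^d)$ satisfying the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
u=\vp+G*f,\qquad f=Q|u|^2u.
\end{equation}
Its far-field pattern is $u^\infty:=\hat f$.
\end{definition}

Such a function lies in $H^2_{\rm loc}(\R^d)$ and solves \eqref{eq:model} with the Sommerfeld condition. Since $\pr{\bar f,u}$ and $\pr{\bar f,\Psi*f}$ are real, \eqref{eq:split} and \eqref{eq:LS} give the optical theorem:
\begin{equation}\label{eq:opt}
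\mc E(\vp,f):=\Im\pr{\bar f,\vp}+\kappa\norm{\hat f}^2_{L^2(\Sp)}=0.
\end{equation}
For a finite complex measure $\mu$ on $\Sp$, let $\vp_\mu(x):=\int_\Sp e^{ik\omega\cdot x}\ud\mu(\omega)$. This class contains the plane waves and the Herglotz waves, and $\vp_\mu\neq0$ if $\mu\ne0$. For $\vp=\vp_\mu$, identity \eqref{eq:opt} says that $u^\infty$ belongs to the closed set
\[
\Sigma_\mu:=\Big\{F\in C(\Sp)\,;\ \kappa\norm{F}_{L^2(\Sp)}^2+\Im\int_\Sp\overline F\ud\mu=0\Big\}.
\]

We consider two complete metric spaces of focusing media:
\begin{itemize}
\item $\mc X_{\rm s}$, the closure in $C^\infty(\R^d)$ of $\{Q\in C_c^\infty(\Omega)\,;\ Q\ge0\}$;
\item $\mc X_{\rm h}:=\{\chi_D\,;\ D\subset\Omega\text{ measurable}\}$, with the $L^1$ metric.
\end{itemize}
A generic element of $\mc X_{\rm s}$ is positive on all of $\Omega$, because positivity on a compact subset of $\Omega$ is an open and dense condition.

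\subsection{Target sources and multipoles}
For each $l\ge0$, fix a real $\eta_l\in C_c^\infty(0,R)$ with $\int\eta_l(r)j_l(kr)r^{d-1}\ud r\ne0$. Here, $j_l$ is the Bessel function ($d=2$) or spherical Bessel function ($d=3$) of order $l$. Let $\mc G_n$ be the real span of the functions $\eta_l(|x|)Y_l(x/|x|)$, where $Y_l$ is a real spherical harmonic of degree $l\le n$. By the Funk--Hecke formula, $g\mapsto\hat g$ maps $\mc G_n+i\mc G_n$ bijectively onto the sums of spherical harmonics of degree at most $n$.

For $\vp\in\mc I$ and $g=g_1+ig_2$ with $g_j\in\mc G_n$, we set
\[
s_{jl}:=\pr{g_j,J*g_l},\qquad a_1:=\pr{g_1,\Re\vp},\qquad a_2:=\pr{g_2,\Im\vp}.
\]
Then
\begin{equation}\label{eq:E}
\mc E(\vp,g)=\pr{g_1,\Im\vp}-\pr{g_2,\Re\vp}+s_{11}+s_{22}.
\end{equation}
The following matrix will be the Jacobian of the phase equations:
\begin{equation}\label{eq:D}
\mathsf D:=\begin{bmatrix}s_{12}-a_1&-s_{12}\\ s_{12}&-s_{12}-a_2\end{bmatrix},\qquad\det\mathsf D=a_1a_2+s_{12}(a_1-a_2).
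\end{equation}

\begin{definition}
A pair $(\vp,g)$ is \emph{admissible} if $g\in\mc G_n+i\mc G_n$ for some $n$, $\mc E(\vp,g)=0$, and $\det\mathsf D\ne0$.
\end{definition}

Note that $g_2\ne0$ for an admissible pair, and hence $s_{22}=\kappa\norm{\hat g_2}_{L^2}^2>0$.

\begin{lemma}\label{lem:adm}
Every $\vp\in\mc I\setminus\{0\}$ belongs to an admissible pair. If $\vp=\vp_\mu$, the patterns $\hat g$ with $(\vp,g)$ admissible are dense in $\Sigma_\mu$ for the uniform norm.
\end{lemma}

\begin{proof}
We equip $\mc G_n$ with the inner product $s(g,g'):=\pr{g,J*g'}$ and its norm $|\cdot|$. Let $v_1,v_2\in\mc G_n$ represent the functionals $\pr{\cdot,\Re\vp}$ and $\pr{\cdot,\Im\vp}$. For large $n$, we have $\dim\mc G_n\ge3$, and expanding $\vp$ in spherical harmonics shows that $(v_1,v_2)\ne0$. By \eqref{eq:E},
\[
\mc E(\vp,g)=|g_1+v_2/2|^2+|g_2-v_1/2|^2-(|v_1|^2+|v_2|^2)/4.
\]
Thus $\{\mc E=0\}$ is a sphere. The polynomial $\det\mathsf D$ is nonzero on a dense subset of it, unless it vanishes on the whole sphere.

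Suppose that it does, and take a unit vector $e\perp v_1,v_2$. Let $g'_1,g'_2\perp e$ satisfy $\mc E(\vp,g')<0$, where $g'=g_1'+ig_2'$. The points $g_j=g_j'+\tau_je$ with $\tau_1^2+\tau_2^2=-\mc E(\vp,g')$ lie on the sphere. Along this circle, $a_1$ and $a_2$ are constant, while $s_{12}=s(g_1',g_2')+\tau_1\tau_2$ is not. By \eqref{eq:D}, $a_1=a_2=0$. Hence $s(g_1',v_1)=s(g_2',v_2)=0$ on a nonempty open subset of $e^\perp\times e^\perp$. This forces $v_1=v_2=0$, a contradiction.

It remains to see that finite sums of spherical harmonics are dense in $\Sigma_\mu$. The pattern $0$ is such a sum. If $0\ne F\in\Sigma_\mu$, take finite sums $F_n\to F$ in $C(\Sp)$. Then $t_n:=-\Im\int\overline{F_n}\ud\mu\,/(\kappa\norm{F_n}_{L^2}^2)\to1$, and $t_nF_n\in\Sigma_\mu$.
\end{proof}

A \emph{real multipole} of order at most $n$ at $x_*$ is a distribution $c$ of the form
\[
\pr{c,\psi}=\sum_{|\beta|\le n}c_\beta\,\partial^\beta\psi(x_*),\qquad c_\beta\in\R.
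\]
For a distribution $c$ with compact support in $B_R$, let
\[
\norm{c}_*:=\sup\{|\pr{c,\psi}|\,;\ \psi\in\mc I,\ \norm\psi\le1\}.
\]
Plane waves and translates of $J$ belong to $\mc I$, so
\begin{equation}\label{eq:star}
\norm{\hat c}_{C(\Sp)}\le\norm c_*,\qquad\norm{J*c}_{L^\infty(\R^d)}\le J(0)\norm c_*.
\end{equation}
The next lemma says that the near field and the far field of a real multipole can be prescribed independently. It is a variant of Runge's theorem, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:runge}
Let $K\subset B_R$ be a finite union of disjoint closed balls, and let $x_*\in B_R\setminus K$. Let $h$ be a real solution of $\Delta h+k^2h=0$ near $K$, and let $g\in C_c^\infty(B_R)$ be real. Then there are real multipoles $c$ at $x_*$ for which $\norm{\Psi*c-h}_{C(K)}+\norm{c-g}_*$ is arbitrarily small.
\end{lemma}

\section{Weakly radiating nonlinear resonators}\label{sec:reso}

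Let $Y:=\overline{B_2}$. Let $G_0(y)=-\frac1{2\pi}\log|y|$ for $d=2$ and $G_0(y)=1/(4\pi|y|)$ for $d=3$. As $\delta\to0$, uniformly for $0<|y|\le4$,
\begin{equation}\label{eq:kernel}
\delta^{d-2}\Psi(\delta y)=G_0(y)+L_\delta+\Or(\delta).
\end{equation}
Here, $L_\delta=0$ for $d=3$, and $L_\delta=\frac1{2\pi}\log\frac1\delta+{\rm const}$ for $d=2$. We denote by $\mc K_\delta$ the symmetric operator on $C(Y)$ with kernel $\delta^{d-2}\Psi(\delta(y-y'))$. We also set $\vartheta_\delta:=1$ for $d=3$ and $\vartheta_\delta:=1/L_\delta$ for $d=2$. In both dimensions,
\begin{equation}\label{eq:theta}
\delta^{d-2}\vartheta_\delta\to0\quad\text{as }\delta\to0.
\end{equation}

\subsection{Static resonant states}
We first construct a real state with many vanishing moments, which is nondegenerate up to its phase. It consists of $2m$ small bumps of alternating sign at the points
\[
y_j:=(\cos\theta_j,\sin\theta_j)\in\R^2\subset\R^d,\qquad\theta_j:=\pi j/m,\quad j\in\mathbb Z/2m\mathbb Z.
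\]
Their interaction is described by the circulant matrix $\mathsf C$ with $\mathsf C_{jl}=G_0(y_j-y_l)$ for $j\ne l$ and $\mathsf C_{jj}=0$. Its eigenvalues, with eigenvectors $(e^{in\theta_j})_j$, are
\[
\gamma_n=\sum_{j=1}^{2m-1}G_0(y_j-y_0)\cos n\theta_j,\qquad0\le n<2m.
\]
The following elementary fact is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:circ}
We have $\gamma_m<\gamma_n$ for $1\le n<2m$, $n\ne m$. If $d=3$, also $\gamma_m<\gamma_0$.
\end{lemma}

\begin{proposition}\label{prop:static}
For each $m\ge2$, there exist $0\le V_0\in C_c^\infty(B_2)$, $V_0\not\equiv0$, and a smooth real function $U_0$ such that $U_0=G_0*\rho_0$ with $\rho_0:=V_0U_0$, and the following hold.
\begin{itemize}
\item[(a)] $U_0$ has no zero on $\supp V_0$.
\item[(b)] $\int\rho_0(y)y^\beta\ud y=0$ for $|\beta|<m$.
\item[(c)] Let $\nu\in\{1,3\}$, $\xi\in\R$, and let a real $w\in C(Y)$ satisfy $w=\nu\,G_0*(V_0w)+\xi$. Assume that $\xi=0$ if $d=3$, and that $\int V_0w=0$ if $d=2$. Then $\xi=0$. Moreover, $w=0$ if $\nu=3$, and $w\in\R U_0$ if $\nu=1$.
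\end{itemize}
\end{proposition}

\begin{proof}
For a radial $0\le b\in C_c^\infty(B_1)$, $b\not\equiv0$, let $T$ and $\Pi$ be the operators on $L^2(B_1)$ with kernels $b(z)G_0(z-z')b(z')$ and $b(z)b(z')$. Put $T_0=T$ for $d=3$ and $T_0=\Pi$ for $d=2$. We choose $b$ so that the largest eigenvalue $\lambda$ of $T_0$ is simple and all the others are smaller than $\lambda/3$.

For $d=2$, any $b$ works, since $\Pi$ has rank one. For $d=3$, consider first $b=\chi_{B_1}$. Separation of variables shows that the eigenvalues of $T$ are the numbers $z^{-2}$, where $z>0$ is a zero of $\cos z$ (angular degree $0$) or of $j_{l-1}$ (angular degree $l\ge1$). The largest one is $4/\pi^2$, which is simple, and the next is $1/\pi^2$. As smooth functions $b$ increase to $\chi_{B_1}$, the operator $T$ converges in Hilbert--Schmidt norm, so a suitable $b$ exists. In both dimensions, $T_0$ has a nonnegative kernel, and we may take its normalized top eigenfunction $e$ to be nonnegative. Then $\pr{b,e}>0$.

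For small $\sigma>0$, let $V^\sigma(y):=\sigma^{-2}\sum_jb((y-y_j)/\sigma)^2$. Let $S_\sigma$ be the compact self-adjoint operator $v\mapsto\sqrt{V^\sigma}\,G_0*(\sqrt{V^\sigma}v)$ on $L^2(\bigcup_jB_\sigma(y_j))$. For $d=2$, we compress it to the orthogonal complement of $\sqrt{V^\sigma}$. In the variables $y=y_j+\sigma z$, the underlying space is $L^2(B_1)\otimes\R^{2m}$, and the $(j,l)$ block has the kernel
\[
\sigma^{d-2}\,b(z)\,G_0\big(y_j-y_l+\sigma(z-z')\big)\,b(z').
\]
With $N_\sigma:=\frac1{2\pi}\log\frac1\sigma$, we obtain, in operator norm as $\sigma\to0$,
\begin{align*}
S_\sigma&=T\otimes I+\sigma\big(\Pi\otimes\mathsf C+o(1)\big)&&\text{if }d=3,\\
N_\sigma^{-1}S_\sigma&=\Pi\otimes I+N_\sigma^{-1}\big(T\otimes I+\Pi\otimes\mathsf C+o(1)\big)&&\text{if }d=2.
\end{align*}
The second line is compressed to $(b,\dots,b)^\perp$, which is invariant under $\Pi\otimes I$.

The $\lambda$-eigenspace of the leading term is $e\otimes\R^{2m}$ for $d=3$. For $d=2$, it is the part of this space with zero sum of coordinates. On it, the first-order term compresses to $\pr{b,e}^2\mathsf C$ plus a multiple of the identity. By Lemma~\ref{lem:circ} and first-order perturbation theory \cite{Kato}, $S_\sigma$ has a simple eigenvalue $\lambda_\sigma>0$ whose normalized real eigenvector $v$ converges to $(2m)^{-1/2}((-1)^je)_j$. After the normalization above, this eigenvalue tends to $\lambda$, and the spectrum stays away from $\lambda/3$. Hence $\lambda_\sigma/3$ is not an eigenvalue of $S_\sigma$ for small $\sigma$.

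Set $V_0:=V^\sigma/\lambda_\sigma$, $\rho_0:=\sqrt{V_0}\,v$, and $U_0:=G_0*\rho_0$. The rotation by $\pi/m$ in the $(y_1,y_2)$ coordinate plane commutes with $S_\sigma$. By simplicity it maps $v$ to $\pm v$, and the limit of $v$ shows that the sign is negative. The eigenvalue equation reads $\sqrt{V_0}\,U_0=v+\xi\sqrt{V_0}$, with $\xi=0$ for $d=3$. For $d=2$, the rotation symmetry forces $\xi=0$ as well. Thus $\rho_0=V_0U_0$, and $U_0$ is smooth by elliptic regularity.

The function $\rho_0$ contains only angular frequencies that are odd multiples of $m$. A polynomial of degree less than $m$ contains none of these, which proves (b). Since $G_0\in L^2_{\rm loc}$, a positive multiple of $(-1)^jU_0(y_j+\sigma z)$ converges uniformly for $|z|\le1$. The limit is $(G_0*(be))(z)>0$ for $d=3$, and $\pr{b,e}>0$ for $d=2$. This gives (a) for small $\sigma$.

Finally, in (c), the function $\sqrt{V_0}\,w$ lies in the kernel of $S_\sigma-\lambda_\sigma/\nu$. After subtracting a multiple of $U_0$ when $\nu=1$, we get $V_0w=0$. Then $w=\xi$ is a constant that vanishes where $V_0>0$, so $w=\xi=0$.
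\end{proof}

\subsection{Resonators with a prescribed multipole}\label{sec:design}
Let $c$ be a real multipole of order at most $n$ at $x_*$, and let $m\ge n+3$. We perturb the source $\rho_0$ of Proposition~\ref{prop:static}, and then read off the Kerr coefficient from the equation.

Fix a closed ball on which $V_0>0$. Monomials are linearly independent there, so there are real $\rho_\beta\in C_c^\infty$, supported in this ball, with $\int\rho_\beta y^{\beta'}\ud y=\beta!\,\delta_{\beta\beta'}$ for $|\beta|,|\beta'|\le n$. We index them separately from $\rho_0$ by writing $\rho^{(\beta)}$. Define
\begin{equation}\label{eq:rho}
A:=\delta^{1-m},\qquad\rho:=\rho_0+A^{-1}\delta^{2-d}\sum_{|\beta|\le n}c_\beta\,\delta^{-|\beta|}\rho^{(\beta)},\qquad U:=\mc K_\delta[\rho].
\end{equation}
Since $m\ge n+3$, we have $\rho-\rho_0=\Or(\delta)$ in every $C^\ell$ norm. By \eqref{eq:kernel} and $\int\rho_0=0$, it follows that $U\to U_0$ in every $C^\ell(Y)$. For small $\delta$, the function $U$ therefore has the sign of $U_0$ on $\supp V_0$, and $\rho U_0\ge0$. Hence
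\[
V:=\rho/U,\qquad W:=\rho/U^3,
\]
extended by zero, are nonnegative, smooth, supported in $\supp V_0$, and bounded in every $C^\ell$. Moreover, $V\to V_0$ uniformly. The resonator and its leading source are
\begin{equation}\label{eq:Qd}
Q^\delta(x_*+\delta y):=(A\delta)^{-2}W(y),\qquad c^\delta(x_*+\delta y):=A\delta^{-2}\rho(y).
\end{equation}

\begin{lemma}\label{lem:multi}
For each $\ell$, we have $\norm{Q^\delta}_{C^\ell}=\Or(\delta^{2m-4-\ell})$. Moreover,
\[
|\pr{c^\delta-c,\psi}|\le C\delta\norm{\psi}_{C^m(B_{2\delta}(x_*))},
\]
with $C$ independent of $\delta$ and $\psi$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:Qd}. For the second, we apply Taylor's formula in $\pr{c^\delta,\psi}=A\delta^{d-2}\int\rho(y)\psi(x_*+\delta y)\ud y$. By Proposition~\ref{prop:static}(b), the term $\rho_0$ contributes $\Or(A\delta^{d-2+m})=\Or(\delta^{d-1})$. The term $\rho^{(\beta)}$ contributes $c_\beta\partial^\beta\psi(x_*)+\Or(\delta^{n+1-|\beta|})$.
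\end{proof}

We next linearize at the state $AU$. With $\mc Mw:=3\Re w+i\Im w$, we have
\begin{equation}\label{eq:expand}
A^{-2}W|AU+w|^2(AU+w)=A\rho+V\mc Mw+r(w),
\end{equation}
where
\[
r(w):=A^{-1}WU(2w\Re w+|w|^2)+A^{-2}W|w|^2w.
\]
Because of the $S^1$ equivariance, the linearization $I-\mc K_\delta V\mc M$ annihilates $iU$. We remove this direction by introducing the real-linear operator
\[
\mc L_\delta w:=w-\mc K_\delta[V\mc Mw]+iU\pr{\rho,\Im w}\qquad\text{on }C(Y).
\]

\begin{lemma}\label{lem:lin}
For small $\delta$, the operator $\mc L_\delta$ is invertible, and
\begin{equation}\label{eq:inv}
\norm{\mc L_\delta^{-1}h}_{C(Y)}\le C_0\big(\vartheta_\delta|h(0)|+\norm{h-h(0)}_{C(Y)}\big),
\end{equation}
with $C_0$ independent of $\delta$. If $\mc L_\delta w=h$ and $\pr{\rho,\Im h}=0$, then $w-\mc K_\delta[V\mc Mw]=h$.
\end{lemma}

\begin{proof}
By symmetry of $\mc K_\delta$, we have $\pr{\rho,\mc K_\delta[V\Im w]}=\pr{UV,\Im w}=\pr{\rho,\Im w}$. Hence
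\begin{equation}\label{eq:pair}
\pr{\rho,\Im\mc L_\delta w}=\pr{\rho,U}\pr{\rho,\Im w},\qquad\pr{\rho,U}=\int VU^2>0.
\end{equation}
This proves the last claim. For invertibility, we treat the two dimensions separately.

\smallskip
\noindent\underline{\emph{Case I: $d=3$.}} The operator $\mc L_\delta$ converges in norm to
\[
\mc L_0w:=w-G_0*(V_0\mc Mw)+iU_0\pr{\rho_0,\Im w},
\]
which is a compact perturbation of the identity. Let $\mc L_0w=0$. As in \eqref{eq:pair}, we get $\pr{\rho_0,\Im w}=0$. Proposition~\ref{prop:static}(c) then gives $\Re w=0$ and $\Im w\in\R U_0$, so that $w=0$. Thus $\mc L_0$ is invertible, and $\mc L_\delta^{-1}$ is uniformly bounded.

\smallskip
\noindent\underline{\emph{Case II: $d=2$.}} Let $\mc K_\delta'$ be $\mc K_\delta$ with the constant $L_\delta$ removed from its kernel. The equation $\mc L_\delta w=h$ is equivalent to $\mc B_\delta(w,\xi)=(h,0)$, where $\xi\in\C$ and
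\[
\mc B_\delta(w,\xi):=\Big(w-\mc K_\delta'[V\mc Mw]+iU\pr{\rho,\Im w}-\xi,\ \int V\mc Mw-\vartheta_\delta\xi\Big).
\]
These operators converge in norm to $\mc B_0(w,\xi):=(\mc L_0w-\xi,\int V_0\mc Mw)$, again a compact perturbation of the identity. If $\mc B_0(w,\xi)=0$, pairing with $\rho_0$ and using $\int\rho_0=0$ gives $\pr{\rho_0,\Im w}=0$. Proposition~\ref{prop:static}(c) then yields $(w,\xi)=0$. Hence $\mc B_\delta^{-1}$ is uniformly bounded. Since $\mc B_\delta(0,-h(0))=(h(0),\vartheta_\delta h(0))$, we have
\[
\mc B_\delta(w,\xi+h(0))=(h-h(0),-\vartheta_\delta h(0)),
\]
and \eqref{eq:inv} follows.
\end{proof}

\section{Phase locking of a resonator dimer}\label{sec:dimer}

We say that a solution $u$ \emph{realizes $g$ to accuracy $\eps$} if
\[
\norm{u^\infty-\hat g}_{C(\Sp)}<\eps\qquad\text{and}\qquad\norm u_{L^1(\Omega)}>1/\eps.
\]

\subsection{Reduction to the phase equations}
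The order of the quantifiers in the next result is essential: $t$ is chosen before the medium $Q_0$ and the positions $x_1,x_2$.

\begin{proposition}\label{prop:lock}
Let $(\vp_0,g)$ be admissible, $M\ge1$, and $\eps>0$. There exists $t>0$ with the following property. Let $Q_0\in L^\infty(\Omega)$ be real with $|Q_0|\le M$, and let it vanish outside $K_0:=\overline{B_{R_0}}$, $R_0>0$. Let $x_1\ne x_2$ be points of $\Omega\setminus K_0$, and let $\ell\in\mathbb N$. Then, for small $\delta$, there are $0\le Q_j^\delta\in C_c^\infty(B_{2\delta}(x_j))$, $j=1,2$, such that:
\begin{itemize}
\item $\norm{Q^\delta_j}_{C^\ell}\to0$ as $\delta\to0$.
\item The coefficient $Q_0+Q_1^\delta+Q_2^\delta$ has a weak-$*$ neighborhood $\mc N$ in the set $\{Q\in L^\infty(\Omega;\R)\,;\ |Q|\le M+1\}$ on which the following holds. For all $Q\in\mc N$ and all $\vp\in\mc I$ with $\norm{\vp-\vp_0}<t^2$, some solution of \eqref{eq:LS} realizes $g$ to accuracy $\eps$.
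\end{itemize}
\end{proposition}

\begin{proof}
Let $0<t\le1$. Throughout the proof, the constants in $\Or(t^j)$ depend only on $d,k,R,\vp_0$, and $g$. The symbol $o(1)$ refers to $\delta\to0$ with all other parameters fixed. It is uniform in $\vp$ and in the unknowns introduced below.

\smallskip
\noindent\underline{\emph{Step 1: The limiting problem.}} Put $\Gamma:=-\pr{g_1,\Im\vp_0}-s_{11}$. For $\alpha\in\R^2$, define $P=(P_1,P_2)$ by
\begin{align*}
P_1(\alpha)&:=\Im\big(e^{-i\alpha_1}\pr{g_1,\vp_0}\big)+s_{11}+s_{12}\cos(\alpha_2-\alpha_1)+\Gamma\sin(\alpha_2-\alpha_1),\\
P_2(\alpha)&:=\Im\big(e^{-i\alpha_2}\pr{g_2,\vp_0}\big)+s_{22}+s_{12}\cos(\alpha_2-\alpha_1)-\Gamma\sin(\alpha_2-\alpha_1).
\end{align*}
At $\alpha^0:=(0,\pi/2)$, we have $P_1=0$, and $P_1+P_2=\mc E(\vp_0,g)=0$ by \eqref{eq:E}. The Jacobian of $P$ at $\alpha^0$ is the invertible matrix $\mathsf D$ of \eqref{eq:D}. Therefore,
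\begin{equation}\label{eq:P}
P(\alpha)=\mathsf D(\alpha-\alpha^0)+\Or(t^2)\qquad\text{for }|\alpha-\alpha^0|\le t.
\end{equation}
The fields that the resonators should produce on $K_0$ are
\[
H_1:=-\Re\vp_0+J*g_2+iJ*g_1,\qquad H_2:=-\Im\vp_0-J*g_1+iJ*g_2.
\]
They satisfy $\Im H_j=J*g_j$ and
\begin{equation}\label{eq:cancel}
\vp_0+H_1+iH_2=0.
\end{equation}

\smallskip
\noindent\underline{\emph{Step 2: Choice of the resonators.}} We claim that there are real multipoles $c_j$ at $x_j$ with
\begin{equation}\label{eq:cj}
\norm{c_j-g_j}_*\le t^2,\quad\norm{\Psi*c_j-\Re H_j}_{C(K_0)}\le t^2,\quad|\pr{c_2,\Psi*c_1}-\Gamma|\le t^2.
\end{equation}
First choose $c_2$ by Lemma~\ref{lem:runge} with $K=K_0$. Since $s_{22}>0$, we can also ensure that $\pr{c_2,J*g_2}\ne0$. Next, let $K_2\subset B_R$ be a small closed ball centered at $x_2$ that avoids $K_0$ and $x_1$. We choose $c_1$ by Lemma~\ref{lem:runge} with $K=K_0\cup K_2$, taking
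\[
h=\Re H_1\ \text{ near }K_0,\qquad h=\frac{\Gamma\,J*g_2}{\pr{c_2,J*g_2}}\ \text{ near }K_2.
\]
Then $\pr{c_2,h}=\Gamma$. By interior estimates, uniform approximation on $K_2$ controls any fixed number of derivatives at $x_2$. This proves \eqref{eq:cj}. Together with \eqref{eq:star}, it gives
\begin{equation}\label{eq:cj2}
\begin{gathered}
G*c_j=H_j+\Or(t^2)\ \text{ on }K_0,\\
\pr{c_j,J*c_l}=s_{jl}+\Or(t^2),\qquad\pr{c_j,\vp}=\pr{g_j,\vp_0}+\Or(t^2).
\end{gathered}
\end{equation}

Let $n$ bound the orders of $c_1$ and $c_2$, and take $m:=n+\ell+5$. Section~\ref{sec:design}, applied to $c_j$, provides $\rho_j,U_j,V_j,W_j,Q_j^\delta,c_j^\delta$, the remainder $r_j$, and the operator $\mc L_{\delta,j}$. We let $C_0$ be a constant for which \eqref{eq:inv} holds for both $j$. Lemma~\ref{lem:multi} shows that $\norm{Q_j^\delta}_{C^\ell}\to0$. Write $q:=Q-Q_0-Q_1^\delta-Q_2^\delta$.

\smallskip
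\noindent\underline{\emph{Step 3: The fixed point problem.}} Let $\mc Z$ be the closed convex set of all
\[
z=(\alpha,f_0,p,w_1,w_2)\in\R^2\times L^\infty(K_0)\times C(\overline B)\times C(Y)\times C(Y)
\]
satisfying
\[
|\alpha-\alpha^0|\le t,\quad\norm{f_0}_\infty\le t^2,\quad\norm p_\infty\le\delta^m,\quad{\rm Lip}(p)\le\Lambda'_\delta,\quad\norm{w_j}_\infty\le\Lambda\vartheta_\delta.
\]
The constants $\Lambda$ and $\Lambda'_\delta$ are fixed below. The unknown $f_0$ stands for the source in the medium $Q_0$, and $p$ for the field generated by $q$. On the $j$th resonator, we seek the field in the form $e^{i\alpha_j}(AU_j+w_j)$. By \eqref{eq:Qd} and \eqref{eq:expand}, the corresponding source is
\begin{equation}\label{eq:fj}
f_j(x_j+\delta y):=e^{i\alpha_j}\delta^{-2}\big(A\rho_j+V_j\mc Mw_j+r_j(w_j)\big)(y).
\end{equation}
We define, for $j=1,2$,
\begin{align*}
u&:=\vp+p+G*(f_0+f_1+f_2),\\
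\psi_j&:=\vp+G*f_0+G*f_{3-j}+iJ*f_j,\\
h_j(y)&:=e^{-i\alpha_j}(\psi_j+p)(x_j+\delta y)+\mc K_\delta[r_j(w_j)](y),\\
\pi_j&:=A\delta^{d-2}\pr{\rho_j,\Im h_j}.
\end{align*}
With $\pi=(\pi_1,\pi_2)$, set
\[
\mc T(z):=\Big(\alpha-\mathsf D^{-1}\pi,\ Q_0|u|^2u,\ G*(q|u|^2u),\ \mc L_{\delta,1}^{-1}h_1,\ \mc L_{\delta,2}^{-1}h_2\Big).
\]

Suppose that $\mc T(z)=z$. Then $\pi=0$, and Lemma~\ref{lem:lin} gives $w_j-\mc K_\delta[V_j\mc Mw_j]=h_j$. We add the identity $AU_j=\mc K_\delta[A\rho_j]$, and use $(\Psi*f_j)(x_j+\delta\,\cdot)=\mc K_\delta[\delta^2f_j(x_j+\delta\,\cdot)]$. This yields
\begin{equation}\label{eq:onparticle}
e^{i\alpha_j}(AU_j+w_j)(y)=(\psi_j+p+\Psi*f_j)(x_j+\delta y)=u(x_j+\delta y),\qquad y\in Y.
\end{equation}
Hence $f_j=Q_j^\delta|u|^2u$. The second and third components of $\mc T(z)=z$ now show that $u=\vp+G*(Q|u|^2u)$ on $\overline B$. The right-hand side extends $u$ to a solution of \eqref{eq:LS}.

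\smallskip
\noindent\underline{\emph{Step 4: Invariance of $\mc Z$.}} For $z\in\mc Z$, we have $\norm{r_j(w_j)}_\infty\le C_\Lambda A^{-1}\vartheta_\delta^2$, with $C_\Lambda$ independent of $\delta$. By \eqref{eq:fj} and \eqref{eq:theta}, $f_j-e^{i\alpha_j}c_j^\delta$ tends to zero in $L^1$. Lemma~\ref{lem:multi} then gives
\begin{equation}\label{eq:conv}
|\pr{f_j-e^{i\alpha_j}c_j,\psi}|\le o(1)\,\norm\psi_{C^m(B_{2\delta}(x_j))}.
\end{equation}
In particular, in the $C^m$ norm on a fixed small ball around $x_j$,
\begin{equation}\label{eq:psi}
\psi_j=\vp+G*f_0+e^{i\alpha_{3-j}}G*c_{3-j}+ie^{i\alpha_j}J*c_j+o(1).
\end{equation}
The explicit terms are bounded in this norm by a constant $C_1$ independent of $\delta$, $\Lambda$, $z$, and $\vp$. We check the components of $\mc T$ in turn.

\emph{The corrections $w_j$.} The norm of $\mc K_\delta$ is at most a constant times $|\log\delta|$, so $\mc K_\delta[r_j(w_j)]=o(\vartheta_\delta)$. Thus $|h_j(0)|\le C_1+1$ for small $\delta$, and $\norm{h_j-h_j(0)}_\infty=o(\vartheta_\delta)$. We fix $\Lambda:=C_0(C_1+2)$. Then \eqref{eq:inv} gives $\norm{\mc L_{\delta,j}^{-1}h_j}_\infty\le\Lambda\vartheta_\delta$ for small $\delta$.

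\emph{The phases.} Since $\mc K_\delta[\rho_j]=U_j$, we have
\[
\pi_j=\Im\big(e^{-i\alpha_j}\pr{c_j^\delta,\psi_j+p}\big)+A\delta^{d-2}\pr{U_j,\Im r_j(w_j)}.
\]
The last term is at most a constant times $\delta^{d-2}\vartheta_\delta^2$, and $\pr{c_j^\delta,p}$ is at most a constant times $\delta^{d-1}$. Both are $o(1)$. By Lemma~\ref{lem:multi}, we may replace $c_j^\delta$ by $c_j$, and then insert \eqref{eq:psi}. The medium $Q_0$ contributes
\[
\pr{c_j,G*f_0}=\pr{f_0,G*c_j}=\Or(t^2)
\]
by \eqref{eq:cj2}. The remaining terms are evaluated by \eqref{eq:cj} and \eqref{eq:cj2}, using $\pr{c_1,G*c_2}=\pr{c_2,G*c_1}=\Gamma+is_{12}+\Or(t^2)$. We obtain $\pi=P(\alpha)+\Or(t^2)+o(1)$. By \eqref{eq:P},
\begin{equation}\label{eq:t1}
|\alpha-\mathsf D^{-1}\pi-\alpha^0|=\Or(t^2)+o(1).
\end{equation}

\emph{The source $f_0$.} By \eqref{eq:conv}, \eqref{eq:cj2}, and \eqref{eq:cancel}, we have on $K_0$
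\[
u=\vp_0+e^{i\alpha_1}H_1+e^{i\alpha_2}H_2+\Or(t^2)+o(1)=\Or(t)+o(1).
\]
Consequently,
\begin{equation}\label{eq:t2}
\norm{Q_0|u|^2u}_\infty\le M\,\Or(t^3)+o(1).
\end{equation}
In the same way, \eqref{eq:star}, \eqref{eq:cj}, and \eqref{eq:conv} give
\begin{equation}\label{eq:t3}
\norm{\hat f_0+\hat f_1+\hat f_2-\hat g}_{C(\Sp)}=\Or(t)+o(1).
\end{equation}
We choose $t$ so that the $t$-dependent terms in \eqref{eq:t1}, \eqref{eq:t2}, and \eqref{eq:t3} are at most $t/2$, $t^2/2$, and $\eps/4$, respectively. This choice involves only $d,k,R,\vp_0,g,M$, and $\eps$. For all small $\delta$, the three left-hand sides are then at most $t$, $t^2$, and $\eps/2$. We also take $\delta$ so small that
\begin{equation}\label{eq:large}
\delta^d\big(A\norm{U_1}_{L^1(Y)}-|Y|\Lambda\vartheta_\delta\big)>1/\eps,
\end{equation}
which is possible because $A\delta^d=\delta^{d+1-m}\to\infty$.

\emph{The field $p$.} Now fix $\delta$. The functions $u$ are bounded on $\overline B$ by a constant $C_\delta$ that does not depend on $\Lambda_\delta'$, $z$, or $\vp$. Since $|q|\le2M+2$, the Lipschitz constant of $G*(q|u|^2u)$ is at most
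\[
\Lambda_\delta':=(2M+2)\,C_\delta^3\,\sup_{x\in\overline B}\norm{\nabla G(x-\cdot)}_{L^1(\Omega)}.
\]
With this choice, as $z$ and $\vp$ vary, the functions $u$ form a relatively compact subset of $C(\overline\Omega)$. Hence the functions $G(x-\cdot)|u|^2u$, $x\in\overline B$, and $e^{-ik\omega\cdot x}|u|^2u$, $\omega\in\Sp$, form a relatively compact subset of $L^1(\Omega)$. Covering it by a finite net, we find a weak-$*$ neighborhood $\mc N$ such that, for $Q\in\mc N$, all their pairings with $q$ are smaller than $\min\{\delta^m,\eps/2\}$ in modulus. Thus $\mc T(\mc Z)\subset\mc Z$ for $Q\in\mc N$.

\smallskip
\noindent\underline{\emph{Step 5: Conclusion.}} For fixed $Q$, $\vp$, and $\delta$, the map $\mc T$ is continuous. Its range is relatively compact. Indeed, $p$ ranges over a compact set, and the integral operators defining $u$ and $h_j$ map bounded sets of $L^\infty$ to equicontinuous sets. Schauder's theorem provides a fixed point, and hence a solution $u$. Its source is $f_0+f_1+f_2+q|u|^2u$, so $\norm{u^\infty-\hat g}_{C(\Sp)}<\eps$ by \eqref{eq:t3} and the choice of $\mc N$. Finally, \eqref{eq:onparticle} and \eqref{eq:large} give $\norm u_{L^1(\Omega)}>1/\eps$.
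\end{proof}

\subsection{Generic media}
We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $k>0$, and let $\Omega\subset\R^d$ be nonempty, bounded, and open. Let $\mc X$ be $\mc X_{\rm s}$ or $\mc X_{\rm h}$. There exists a residual set $\mc R\subset\mc X$ such that every $Q\in\mc R$ has the following properties.
\begin{itemize}
\item[(i)] For every $\vp\in\mc I\setminus\{0\}$, the set of solutions of \eqref{eq:model} is unbounded in $L^1(\Omega)$. In particular, there are infinitely many solutions.
\item[(ii)] For every finite complex measure $\mu\ne0$ on $\Sp$ and every $F\in\Sigma_\mu$, there are solutions $u_n$ with incident wave $\vp_\mu$ such that
\[
u_n^\infty\to F\ \text{ in }C(\Sp),\qquad\norm{u_n}_{L^1(\Omega)}\to\infty.
\]
Hence the closure of the set of far-field patterns generated by $\vp_\mu$ is exactly $\Sigma_\mu$.
\end{itemize}
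\end{theorem}

\begin{proof}
Fix integers $M,N\ge1$. For an admissible pair $\mathfrak p=(\vp_0,g)$, let $t_{\mathfrak p}$ be given by Proposition~\ref{prop:lock} with $\eps=1/N$. Call $Q\in\mc X$ \emph{good} if either $\norm Q_\infty>M$, or every $\vp$ with $\norm{\vp-\vp_0}<t_{\mathfrak p}^2$ has a solution realizing $g$ to accuracy $1/N$. Let $O_{M,N,\mathfrak p}$ be the interior of the set of good coefficients. We show that it is dense.

Let $\mc X=\mc X_{\rm s}$. It suffices to approximate a nonnegative $Q_0\in C_c^\infty(\Omega)$ in any given $C^\ell$ norm. If $\norm{Q_0}_\infty>M$, then $Q_0\in O_{M,N,\mathfrak p}$. Otherwise, since $\Omega$ is open, we can choose $R_0<\sup_\Omega|x|$ with $\supp Q_0\subset B_{R_0}$, and then two distinct points of $\Omega\setminus\overline{B_{R_0}}$. The coefficients $Q_0+Q_1^\delta+Q_2^\delta$ of Proposition~\ref{prop:lock} lie in $\mc X_{\rm s}$ and tend to $Q_0$ in $C^\ell$. For small $\delta$ they are bounded by $M$, so $\mc N$ contains a neighborhood of each of them in $\mc X_{\rm s}$. Thus they belong to $O_{M,N,\mathfrak p}$.

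Let $\mc X=\mc X_{\rm h}$, and let $D\subset\Omega$ be measurable. Choose $R_0<\sup_\Omega|x|$ so that $|\Omega\setminus B_{R_0}|$ is as small as we wish, and apply Proposition~\ref{prop:lock} to $Q_0=\chi_{D\cap B_{R_0}}$. For small $\delta$, we have $0\le Q_j^\delta\le1$. Such a function is a weak-$*$ limit of characteristic functions of subsets of $B_{2\delta}(x_j)$. Hence the interior of $\mc N$ contains some $\chi_{D'}$ with $D'\cap B_{R_0}=D\cap B_{R_0}$. For characteristic functions, $L^1$ convergence implies weak-$*$ convergence, so $\chi_{D'}\in O_{M,N,\mathfrak p}$. This proves density in both cases.

The admissible pairs form a separable metric space for the distance $\norm{\vp-\vp'}+\norm{\hat g-\hat g'}_{C(\Sp)}$. This space is covered by the open sets
\[
\mc U_{\mathfrak p}:=\big\{(\vp,g')\,;\ \norm{\vp-\vp_0}<t^2_{\mathfrak p},\ \norm{\hat g'-\hat g}_{C(\Sp)}<1/N\big\}.
\]
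Let $\mc P_{M,N}$ index a countable subcover, and define the residual set
\[
\mc R:=\bigcap_{M,N\ge1}\ \bigcap_{\mathfrak p\in\mc P_{M,N}}O_{M,N,\mathfrak p}.
\]
Let $Q\in\mc R$, let $(\vp,g')$ be admissible, and take $M\ge\norm Q_\infty$. For each $N$, the pair lies in some $\mc U_{\mathfrak p}$ with $\mathfrak p\in\mc P_{M,N}$. Hence there is a solution with incident wave $\vp$ such that
\[
\norm{u^\infty-\hat g'}_{C(\Sp)}<2/N,\qquad\norm u_{L^1(\Omega)}>N.
\]
Both assertions now follow from Lemma~\ref{lem:adm} and \eqref{eq:opt}.
\end{proof}

The set $\mc R$ is dense by Baire's theorem. Since $u=0$ is a solution for $\vp=0$, we obtain the following answer to the questions of \cite{CEW}.

\begin{corollary}
Every coefficient in $\mc X_{\rm s}$ or $\mc X_{\rm h}$ is a limit of coefficients for which \eqref{eq:model} is solvable for all incident waves. For these coefficients, neither uniqueness nor an a priori bound in any $L^s(\Omega)$, $1\le s\le\infty$, holds for any nonzero incident wave.
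\end{corollary}

\begin{remark}
The assumption $\vp\ne0$ cannot be dropped. For $\vp=0$, identity \eqref{eq:opt} gives $u^\infty=0$, and then $u=0$ by Rellich's lemma and unique continuation.
\end{remark}

\begin{remark}
The set $\Sigma_\mu$ depends on neither $Q$ nor $\Omega$, and it contains $0$. A generic Kerr medium thus has nearly invisible states for each wave $\vp_\mu$. Any two such media reproduce each other's far-field data to arbitrary precision. The restriction to the small solution in inverse problems such as \cite{GKM,ELLPT} is therefore necessary for any stable reconstruction.
\end{remark}

\subsection{Rotationally invariant media}
Theorem~\ref{thm:main} does not apply to a prescribed coefficient. For symmetric media, such as the homogeneous disk and ball, the vanishing of moments still excludes a priori bounds in terms of the size of the incident wave.

\begin{proposition}\label{prop:rot}
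Let $0\le Q\in L^\infty(\Omega)$ be invariant under the rotations of the plane of the first two coordinates, and bounded below by a positive constant on some nonempty open set. Then there are Herglotz waves $\vp_m$ and corresponding solutions $u_m$ of \eqref{eq:model} with
\[
\norm{\vp_m}_{L^\infty(\R^d)}\to0,\qquad\int Q|u_m|^4\ud x\to\infty.
\]
\end{proposition}

\begin{proof}
Let $Z_m$ consist of the real $v\in L^{4/3}(B_R)$ that change sign under the rotation by $\pi/m$. The operator $Sv:=Q^{1/4}\Psi*(Q^{1/4}v)$ is symmetric, compact from $L^{4/3}(B_R)$ to $L^4(B_R)$, and preserves this symmetry. Set
\[
\lambda_m:=\sup\{\pr{v,Sv}\,;\ v\in Z_m,\ \norm v_{4/3}\le1\}.
\]
Take a real, nonzero, rotationally invariant $\zeta_0\in C_c^\infty$, supported away from the axis in a region where $Q$ is bounded below. Put $\zeta:=\zeta_0\cos m\theta$, where $\theta$ is the polar angle, and $v:=-Q^{-1/4}(\Delta+k^2)\zeta$. For large $m$,
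\[
\pr{v,Sv}=\int|\nabla\zeta|^2-k^2\zeta^2\ge cm^2,\qquad\norm v_{4/3}\le Cm^2.
\]
Hence $\lambda_m\ge cm^{-2}$. By compactness, the supremum is attained at some $v_m$ of norm one. The function $Sv_m-\lambda_m|v_m|^{-2/3}v_m$ annihilates $Z_m$ and belongs to it, so it vanishes. Therefore, $f_m:=\lambda_m^{-3/2}Q^{1/4}v_m$ and $u_m:=\Psi*f_m$ satisfy
\[
f_m=Qu_m^3,\qquad\int Qu_m^4=\lambda_m^{-2}.
\]
Elliptic regularity gives $u_m\in L^{12}_{\rm loc}$, then $f_m\in L^4$, and so $u_m$ is continuous. By \eqref{eq:split}, $u_m$ solves \eqref{eq:LS} with the Herglotz wave $\vp_m:=-iJ*f_m$.

Both $v_m$ and $f_m$ are orthogonal to all polynomials of degree less than $m$. Thus $v_m\rightharpoonup0$, and $\lambda_m\to0$ by compactness of $S$. Taylor's formula gives
\[
\norm{\vp_m}_\infty\le C\norm{\hat f_m}_{C(\Sp)}\le C\norm{f_m}_{L^1}\frac{(kR)^m}{m!}\le Cm^3\frac{(kR)^m}{m!}\to0.\qedhere
\]
\end{proof}

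\section{Concluding remarks}

We have shown that scattering by a generic focusing Kerr medium is solvable for all incident waves, and that its far fields are constrained, up to closure, only by the optical theorem. The mechanism is the phase locking of nonlinear subwavelength states that radiate very weakly.

Several questions are not settled here. Genericity is understood in the sense of Baire. The proof uses the freedom to modify the medium on a very fine scale near the outermost part of $\Omega$. It does not give solvability for every coefficient, and in particular not for a homogeneous ball under a large plane wave. Our solutions are also not shown to lie on the continuum of \cite{CEW} that emanates from zero. Whether that continuum can blow up at a finite incident amplitude remains open. Finally, the states constructed here have very large amplitude, and we make no claim about their stability. It would be interesting to know how many of them survive a small absorption or a saturation of the nonlinearity.

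\appendix
\section{Auxiliary proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:runge}]
Let $\mc A:=\{R\le|x|\le R+1\}$. Consider the function equal to $h+iJ*g$ on $K$ and to $G*g$ on $\mc A$. We first show that it is a uniform limit on $K\cup\mc A$ of fields $G*c$, where $c$ is a complex multipole at $x_*$.

Let $\nu=\nu_K+\nu_{\mc A}$ be a measure on $K\cup\mc A$ that annihilates all these fields. Then $G*\nu$ vanishes to infinite order at $x_*$. By analyticity, it vanishes on the connected set $B_R\setminus K$. The function equal to $G*\nu_K$ outside $K$ and to $-G*\nu_{\mc A}$ in $B_R$ is therefore well defined. It is an entire outgoing solution of the Helmholtz equation, and hence zero \cite{CK}. It follows that $\pr{\nu_{\mc A},G*g}=\pr{G*\nu_{\mc A},g}=0$. It also follows that $G*\nu_K$ is supported in $K$. Thus $\nu_K=-(\Delta+k^2)(G*\nu_K)$ annihilates every solution defined near $K$, including $h+iJ*g$. The Hahn--Banach theorem gives the approximation.

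Now take $\chi\in C_c^\infty(B_{R+1})$ equal to one near $\overline{B_R}$. For $\psi\in\mc I$,
\[
\pr{c-g,\psi}=-\pr{G*(c-g),(\Delta+k^2)(\chi\psi)}.
\]
The function $(\Delta+k^2)(\chi\psi)$ is supported in $\mc A$, and is bounded by $C\norm\psi$ by interior estimates. Hence $\norm{c-g}_*\to0$ along the approximating sequence. By \eqref{eq:star}, $J*c\to J*g$ uniformly, so $\Psi*c\to h$ on $K$. Since $\Psi$, $h$, and $g$ are real, and $\mc I$ is closed under conjugation, both limits persist when $c$ is replaced by its real part.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circ}]
Let $d=3$. We have $|y_j-y_0|=2\sin(\theta_j/2)$ and $\gamma_n=\gamma_{2m-n}$. For $1\le n\le m$, summing a geometric series gives
\[
\gamma_{n-1}-\gamma_n=\frac1{4\pi}\sum_{j=1}^{2m-1}\sin\big((n-\tfrac12)\theta_j\big)=\frac1{4\pi}\cot\frac{(2n-1)\pi}{4m}>0.
\]
Let $d=2$. Then $G_0(y_j-y_0)=\frac1{2\pi}\sum_{l\ge1}l^{-1}\cos l\theta_j$ for $j\ne0$. We insert this in $\gamma_n-\gamma_m$, where the index $j=0$ may be added because $\cos n\theta_0-\cos m\theta_0=0$. The discrete orthogonality relations give, for $1\le n<2m$,
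\[
\gamma_n-\gamma_m=\frac m{2\pi}\sum_{l\ge0}\Big(\frac1{2ml+n}+\frac1{2ml+2m-n}-\frac2{2ml+m}\Big).
\]
For $n\ne m$, each term is positive by the strict convexity of $x\mapsto1/x$.
\end{proof}

\end{document}
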